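\documentclass{amsart}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\dbar}{\bar\partial}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}
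\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Asymptotics of the unitary structure of the Hitchin connection]{Large level asymptotics of the unitary structure of the Hitchin connection in every rank and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large level behavior of the unitary structure of the Hitchin connection, for bundles of any rank and degree on a curve of genus at least two. Up to a relative error $O(k^{-\infty})$, it is an $L^2$ inner product whose weight has a complete asymptotic expansion on the stable locus. It is uniformly equivalent to the $L^2$ inner product weighted by the exponential of the Ricci potential, also when the moduli space is singular. It is uniformly equivalent to the unweighted one if and only if the rank and the degree are coprime.
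\end{abstract}
\maketitle

\section{Introduction}

Fix integers $n\geq 2$ and $d$, a closed oriented surface $\Sigma$ of genus $g\geq 2$ and a point $q\in\Sigma$. Write $M$ for the moduli space of flat $\SU(n)$-connections on $\Sigma-\{q\}$ whose holonomy around $q$ is $e^{2\pi i d/n}$, and $M^s$ for the open dense subset of irreducible connections. We have $M^s=M$ exactly when $n$ and $d$ are coprime. Let $\omega$ be the Atiyah--Bott--Goldman form on $M^s$ and $dv$ its Liouville measure.

A point $\sigma$ of Teichm\"uller space $\cT$ identifies $M$ with the projective variety $M_\sigma$ of semistable bundles of rank $n$ and determinant $\cO(dq)$. We consider the levels $k\geq 1$ for which $n$ divides $kd$. For these the Chern--Simons line bundle $\cL^k$, of curvature $-ik\omega$, is defined on $M_\sigma$, and we put
\[
H^{(k)}_\sigma=H^0(M_\sigma,\cL^k).
\]
These spaces form a bundle over $\cT$ with the projectively flat connection of Hitchin \cite{H} and of Axelrod, Della Pietra and Witten \cite{ADW}. They are also spaces of conformal blocks. By Laszlo's theorem \cite{La} and its extension to marked points \cite{BMW}, the connection is that of Tsuchiya, Ueno and Yamada \cite{TUY}. Our proofs use only this second description.

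\begin{thm}[Andersen--Ueno \cite{AU2}]\label{thm:AU}
The inner product of the Reshetikhin--Turaev TQFT induces a Hermitian structure $(\cdot,\cdot)^{(k)}$ on $H^{(k)}$, which the connection and the mapping class group preserve projectively.
\end{thm}

On each fiber this structure is defined up to a positive factor, and we call a choice of the factor a \emph{representative}. The theorem does not relate it to the geometry of $M$. In genus zero there are integral formulas due to Ramadas \cite{R} and Belkale \cite{Be}, and Gaw\k{e}dzki \cite{Gaw} has proposed one for $\SU(2)$ in higher genus.

For $(n,d)=(2,1)$, Andersen \cite{A2} described the structure by degenerating $\sigma$ to a pair of pants decomposition. His asymptotic theorem states that it is an $L^2$ inner product whose weight is determined, up to $O(1/k)$, by the Ricci potential. As a corollary, the induced structure on $\End(H^{(k)})$ is uniformly equivalent to the one induced by $L^2$. We know of no such comparison in other ranks or degrees. A weighted $L^2$ product is known to be asymptotically parallel \cite{A1}, but this alone does not compare it with an exactly parallel one.

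We prove the comparison to all orders and for all $(n,d)$. This includes $d=0$, the case of the TQFT of a closed surface.

\begin{defn}
For a stable bundle $E$, let $\Delta_E=\dbar^*\dbar$ be the Laplacian on the flat unitary bundle $\End_0E$ of traceless endomorphisms. We set $F_\sigma(E)=\frac12\log\det\Delta_E$, using the zeta regularized determinant.
\end{defn}

By Zograf and Takhtajan \cite{ZT}, $F_\sigma$ is a Ricci potential: $\Ric_\sigma=2n\omega+2i\partial\dbar F_\sigma$ on $M^s$. The following theorem is proved in Section~\ref{sec:expansion}.

\begin{thm}\label{thm:main}
Let $n\geq2$, $g\geq 2$, $d\in\bZ$ and $\sigma\in\cT$. There are representatives $(\cdot,\cdot)^{(k)}_\sigma$ and positive functions $G^{(k)}_\sigma\in C^\infty(M^s)$ with the following properties.
\begin{enumerate}
\item For each $j$ there is a constant $C_j$ such that, for all $k$ and all $s\in H^{(k)}_\sigma$,
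\[
\Bigl|(s,s)^{(k)}_\sigma-\int_{M^s}|s|^2G^{(k)}_\sigma\,dv\Bigr|\leq C_jk^{-j}(s,s)^{(k)}_\sigma .
\]
\item There are real functions $a_j\in C^\infty(M^s)$ such that
\[
G^{(k)}_\sigma\sim e^{F_\sigma}\bigl(1+a_1k^{-1}+a_2k^{-2}+\cdots\bigr),
\]
uniformly with all derivatives on compact subsets of $M^s$.
\end{enumerate}
\end{thm}

If $n$ and $d$ are coprime, the expansion is uniform on $M$. Otherwise sections can concentrate at reducible connections. In Section~\ref{sec:comparison} we show that the leading weight still controls all of them.

\begin{thm}\label{thm:equiv}
In the setting of Theorem~\ref{thm:main} there is a constant $C$ such that
\[
C^{-1}\int_{M^s}|s|^2e^{F_\sigma}dv\leq (s,s)^{(k)}_\sigma\leq C\int_{M^s}|s|^2e^{F_\sigma}dv
\]
for all $k$ and all $s\in H^{(k)}_\sigma$.
\end{thm}

We also determine exactly when the two stronger conclusions of \cite{A2} hold.

\begin{thm}\label{thm:sharp}
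For each $\sigma\in\cT$ the following are equivalent.
\begin{enumerate}
\item[(a)] The integers $n$ and $d$ are coprime.
\item[(b)] The Hermitian structures on $\End(H^{(k)}_\sigma)$ induced by $(\cdot,\cdot)^{(k)}_\sigma$ and by the unweighted $L^2$ product are equivalent uniformly in $k$.
\item[(c)] There are numbers $c_k>0$ and a positive continuous integrable function $G$ on $M^s$ such that $c_k(s,s)^{(k)}_\sigma/\int|s|^2G\,dv\to1$ as $k\to\infty$, uniformly in $s\neq0$.
\end{enumerate}
\end{thm}

\begin{rem}
Our sign convention for the Ricci potential is that of \cite{A2}, and with it we find the weight $e^{F}$ where \cite{A2} has $e^{-F}$. The integral formula in \cite{A2} is stated as an exact equality. The error in Theorem~\ref{thm:main}(1) can be absorbed into the weight, since every Hermitian form on $H^{(k)}_\sigma$ is given by some real weight. We have no pointwise bound for that correction and do not claim one. All constants may depend on $\sigma$. No result of \cite{A2} is used below.
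\end{rem}

The proof keeps $\sigma$ fixed. We add two marked points and carry one of them around loops in $\Sigma$, which gives unitary operators. We show that these are Toeplitz operators on a smooth compact moduli space $Y$ of framed bundles, and that their symbols are the classical holonomies. A rigidity theorem then forces the inner product itself to be Toeplitz. Finally we descend to $M$, which is a symplectic quotient of $Y$.

Related semiclassical results in the skein theoretic model are due to March\'e and Paul \cite{MP} for curve operators, and to March\'e and Santharoubane \cite{MS} for moving a marked point. Other sources are named where they are used.

\section{The Hitchin connection and conformal blocks}\label{sec:blocks}

From now on we omit $\sigma$. We assume that $k$ is large, since finitely many levels do not affect the theorems. Put $K=\SU(n)$, $V=\bC^n$ and $\hbar=1/(k+n)$. Let $t_a$ be a basis of $\mathfrak{sl}_n$ which is orthonormal for the trace form, and let $\Omega=\sum t_a\otimes t_a$.

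Choose a point $p\neq q$ and a holomorphic one-form on $\Sigma$ which does not vanish at $p$. Let $\Sigma^\circ$ be the complement of $p$, $q$ and the zeros of the form. Our local coordinates, written $z$ or $w$, are primitives of this form, with $z(p)=0$. After scaling the form, $\bD=\{|z|\leq2\}$ is an embedded disc in $\Sigma^\circ\cup\{p\}$.

Young diagrams $\lambda$ will have at most $n$ rows and $|\lambda|\leq k/10$ boxes. Let $V_\lambda$ be the corresponding representation of $\GL_n$, with a $\mathrm U(n)$-invariant inner product, and put
\[
x_j=\hbar(\lambda_j-j+1).
\]
We have $V_\lambda\otimes V=\bigoplus_iV_{\lambda+e_i}$, and $\hbar\Omega$ acts on $V_{\lambda+e_i}$ by $x_i-\hbar|\lambda|/n$.

Let $\cB$ be the stack of rank $n$ bundles with an isomorphism $\det E\cong\cO(dq)$. Let $\cE$ be the universal bundle and $\cL$ the positive generator of the Picard group. For a representation $\mathsf V$ of $\SL_n$ and $z\neq q$ set
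\[
W(\mathsf V)=H^0(\cB,\cL^k\otimes\mathsf V(\cE_p)),\qquad
W_z(\mathsf V)=H^0(\cB,\cL^k\otimes\mathsf V(\cE_p)\otimes\cE_z).
\]
Thus $W(\bC)=H^{(k)}$ and $W_p(\mathsf V)=W(\mathsf V\otimes V)$. By \cite{BL}, \cite{P}, the spaces $W(V_\lambda)$ and $W_z(V_\lambda)$, $z\in\Sigma^\circ$, are spaces of vacua. The degree is recorded by a label at $q$, which is zero or $k$ times a fundamental weight.

We need Theorem~\ref{thm:AU} with marked points. The statement below is the unitarity of the modular functor of \cite{AU1}, which follows from \cite[Theorems 1.1 and 1.2]{AU2}.

\begin{thm}[Andersen--Ueno]\label{thm:unitary}
The level $k$ spaces of vacua for $\mathfrak{sl}_n$, attached to labeled Riemann surfaces with local coordinates, have inner products with the following properties.
\begin{enumerate}
\item When the surface is fixed and the marked points and coordinates vary, they are parallel for the connection of \cite{TUY}.
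\item In the sewing isomorphism, the summands belonging to different labels $\nu$ are orthogonal. Up to a factor independent of all labels, each summand carries the inner product of the cut surface multiplied by a number $d_\nu>0$, which depends only on $\nu$ and $k$.
\end{enumerate}
On $W(\bC)$ the inner product is a representative of $(\cdot,\cdot)^{(k)}$.
\end{thm}

Let $\nu=\lambda+e_i$ and let $\iota:V_\nu\to V_\lambda\otimes V$ be an isometric intertwiner. It spans the space of vacua of the sphere with $V_\lambda,V,V_\nu^*$ at $0,1,\infty$. Using the norm of that space, set
\[
c(\lambda,\nu)=d_\nu\|\iota\|^2 .
\]
Sewing this sphere into $\Sigma$ at $p$ turns $\Psi\in W(V_\nu)$ into a parallel section of $W_z(V_\lambda)$ for small $z>0$. The lowest term of the sewing series \cite{TUY}, \cite{AU1} is the contraction, so this section has the form
\begin{equation}\label{eq:sew}
z^{x_i-\hbar|\lambda|/n}\bigl(\iota\Psi+O(z)\bigr).
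\end{equation}
By Theorem~\ref{thm:unitary} these sections are orthogonal for different $\nu$. We normalize the parallel inner product so that \eqref{eq:sew} has squared norm $c(\lambda,\nu)\|\Psi\|^2$.

We now recall the connection in the direction of $z$ in gauge theoretic terms. Let $\cA$ be the affine space of $\dbar$-operators, with the given determinant, on a fixed Hermitian bundle $E$. We identify them with unitary connections. Connection forms, curvature and flatness always refer to the traceless part. On $\cA$ the bundle $\cL$ carries Quillen's metric. Its curvature is $-i\omega$, where $\omega(a,b)=-\frac1{2\pi}\int\tr(a\wedge b)$, and the moment map of the gauge group is the curvature $F_A$ (see \cite{AB}, \cite{Q}).

An element $\Psi$ of $W_z(\mathsf V)$ is an equivariant holomorphic section over $\cA$. Infinitesimally, equivariance says that for $\xi\in\Omega^0(\End_0E)$
\begin{equation}\label{eq:ward}
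-\nabla_{\dbar_A\xi}\Psi=\frac{k}{2\pi i}\int_\Sigma\tr(\xi F_A)\,\Psi+\xi(p)\Psi+\xi(z)\Psi .
\end{equation}
Define a distributional $(1,0)$-form $\mathsf J\Psi$ on $\Sigma$ by
\begin{equation}\label{eq:pair}
\nabla_\alpha\Psi=\frac1{2\pi i}\int_\Sigma\tr(\alpha\wedge\mathsf J\Psi),\qquad\alpha\in\Omega^{0,1}(\End_0E).
\end{equation}
In a local holomorphic frame of $E$, let $\theta$ be the connection form of $A$, so that $F_A=\dbar\theta$. By \eqref{eq:ward} the form
\[
\cJ\Psi=\mathsf J\Psi-k\,\theta\otimes\Psi=\sum_at_a\otimes\cJ^a(w)\Psi\,dw
\]
is meromorphic. Its poles are simple and lie at $p$ and $z$. The residue of $\cJ^a\Psi$ at either point is $t_a\Psi$, with $t_a$ acting on the factor at that point.

The form $\cJ\Psi$ is the current insertion, which gives the action of the loop algebra by regluing \cite[\S3.1]{Fe}. The connection of \cite{TUY} in the direction of $z$ is $\partial_z-L_{-1}$, and $L_{-1}=\hbar\sum t_a(-1)t_a(0)$ on $V$. Hence parallel sections satisfy the Knizhnik--Zamolodchikov--Bernard equation
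\begin{equation}\label{eq:kzb}
\partial_z\Psi=\hbar\lim_{w\to z}\sum_at_a\Bigl(\cJ^a(w)\Psi-\frac{t_a\Psi}{w-z}\Bigr),
\end{equation}
where the $t_a$ act on $E_z$; see \cite{Fe}. As a check on the signs, note that the change of frame $1+(w-z)\eta$ adds $\eta\Psi$ to both sides.

\section{The four punctured sphere}\label{sec:sphere}

We need to know the numbers $c(\lambda,\nu)$ up to rescaling of the inner products. They are found by the classical hypergeometric computation of \cite{KZ}. Put
\[
\vartheta(a)=\log\frac{\Gamma(1+a)}{\Gamma(1-a)},\qquad
\varepsilon(a,\hbar)=\vartheta(a)-\frac1\hbar\int_a^{a+\hbar}\vartheta .
\]
The function $\vartheta$ is odd. The function $\varepsilon$ is holomorphic for $|a|+|\hbar|<1$ and vanishes at $\hbar=0$.

\begin{prop}\label{prop:c}
There are real numbers $\beta(\lambda)$, depending on $k$, such that
\[
\log c(\lambda,\lambda+e_i)=\beta(\lambda+e_i)-\beta(\lambda)+\sum_{j\neq i}\varepsilon(x_i-x_j,\hbar).
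\]
\end{prop}

\begin{proof}
Suppose that $i<j$ and that $\lambda+e_i$ and $\lambda+e_j$ are both diagrams. Put $\nu=\lambda+e_i+e_j$ and $a=x_i-x_j$, so that $2\hbar\leq a<1/2$. The space of vacua of the sphere with $V_\lambda,V,V,V_\nu^*$ at $0,z,1,\infty$ is the plane $\Hom_{\GL_n}(V_\nu,V_\lambda\otimes V\otimes V)$. Let $v_+$ and $v_-$ be the composites of isometric intertwiners through $\lambda+e_i$ and $\lambda+e_j$.

With suitable phases, Young's orthogonal form gives the matrix of the flip of $V\otimes V$ in this basis. After removing real powers of $z$ and $1-z$, the Knizhnik--Zamolodchikov equation becomes
\[
\Psi'=\frac1z\begin{pmatrix}a&0\\0&0\end{pmatrix}\Psi+\frac{\hbar}{z-1}\begin{pmatrix}-\hbar/a&s\\ s&\hbar/a\end{pmatrix}\Psi,\qquad s=\sqrt{1-\hbar^2/a^2}.
\]
Sewing gives the solutions $\Psi_+=z^a(v_++O(z))$ and $\Psi_-=v_-+O(z)$. By Theorem~\ref{thm:unitary} they are orthogonal, and
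\begin{equation}\label{eq:ratio}
\frac{\|\Psi_+\|^2}{\|\Psi_-\|^2}=\frac{c(\lambda,\lambda+e_i)\,c(\lambda+e_i,\nu)}{c(\lambda,\lambda+e_j)\,c(\lambda+e_j,\nu)}.
\end{equation}

The second component of a solution satisfies Riemann's equation with exponents $0,a+1$ at $0$, $\pm\hbar$ at $1$, and $0,-a$ at $\infty$. For $\Psi_+$ and $\Psi_-$ it equals, respectively,
\[
-\frac{\hbar s}{a+1}z^{a+1}(1-z)^\hbar\,{}_2F_1(1+a+\hbar,1+\hbar;2+a;z),\qquad
(1-z)^\hbar\,{}_2F_1(\hbar,\hbar-a;-a;z).
\]
Let $\Phi_1,\Phi_2$ be the solutions whose second components behave like $(1-z)^{\pm\hbar}$. They are orthogonal, since the monodromy around $1$ is unitary with distinct eigenvalues. Write $\Psi_+=\alpha_1\Phi_1+\alpha_2\Phi_2$ and $\Psi_-=\alpha'_1\Phi_1+\alpha'_2\Phi_2$. The coefficients are real and both bases are orthogonal, so \eqref{eq:ratio} equals $-\alpha_1\alpha_2/\alpha'_1\alpha'_2$.

By Gauss's formula, the product of the two connection coefficients of ${}_2F_1(A,B;C;z)$, when $C-A-B=-2\hbar$, is
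\[
\frac{\Gamma(2\hbar)\Gamma(-2\hbar)\,\Gamma(C)^2}{\Gamma(A)\Gamma(B)\Gamma(C-A)\Gamma(C-B)} .
\]
Inserting this and using $\Gamma(1+x)=x\Gamma(x)$, the factors $\hbar^2s^2$ cancel. We find that \eqref{eq:ratio} equals
\[
\frac{\Gamma(1+a)^2\,\Gamma(1-a-\hbar)\Gamma(1-a+\hbar)}{\Gamma(1-a)^2\,\Gamma(1+a+\hbar)\Gamma(1+a-\hbar)}
=e^{2\vartheta(a)-\vartheta(a+\hbar)-\vartheta(a-\hbar)} .
\]

It follows that $\log c(\lambda,\lambda+e_i)-\sum_{l\neq i}\vartheta(x_i-x_l)$ has the same sum along the two paths from $\lambda$ to $\nu$. Any two ways of building a diagram box by box are related by such exchanges. So this quantity is the increment of a function of the diagram. Finally, let $\tilde\vartheta$ be an even primitive of $\vartheta$. Then $\sum_{l\neq i}\hbar^{-1}\int_{x_i-x_l}^{x_i-x_l+\hbar}\vartheta$ is the increment of the function $\hbar^{-1}\sum_{j<l}\tilde\vartheta(x_j-x_l)$, and the proposition follows.
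\end{proof}

\section{Framed bundles and a smooth model of the moduli space}\label{sec:model}

Let $X$ be the moduli space of pairs $(E,f)$, where $E\in\cB$ is semistable and $f:E_p\to V$ is an isomorphism of determinant one. It is a smooth variety of dimension $D=g(n^2-1)$. The semistable part of $\cB$ is $[X/\SL_n]$, and $X\to M$ is a good quotient \cite[\S4]{Si}. The tangent space of $X$ is $\Omega^{0,1}(\End_0E)$ modulo the forms $\dbar\xi$ with $\xi(p)=0$. The pairing in \eqref{eq:pair} identifies the cotangent space with $H^0(\End_0E\otimes K_\Sigma(p))$.

We first construct a K\"ahler metric on part of $X$ from Jeffrey's extended moduli space \cite{J}. Choose standard generators $\gamma_1,\dots,\gamma_{2g}$ of $\pi_1(\Sigma)$, drawn in $\Sigma^\circ$ and based on the positive real axis of $\bD$. A point $\rho\in K^{2g}$ defines a flat $K$-bundle on $\Sigma-\{p,q\}$ with these holonomies and the prescribed holonomy around $q$. Let $R$ be the set of $\rho$ with trivial holonomy around $p$, so that $M=R/K$.

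For $\rho$ in a small invariant neighborhood $U$ of $R$, the holonomy around $p$ is $e^{-2\pi i\mu}$, with $\mu=\mu(\rho)$ small, traceless and Hermitian. The flat frame multiplied by $z^\mu$ is a single valued holomorphic frame on $\bD-\{p\}$. In it the flat metric is $|z|^{2\mu}$ and the flat connection form is $\mu\,dz/z$. We use this frame to extend the bundle over $p$, and obtain a point $(E_\rho,f_\rho)\in X$. We write $\theta_\rho$ for the form of the flat connection in any holomorphic frame.

Let $u$ be a smooth real function of $t=\log|z|^2$ which vanishes near $z=0$, equals $t$ for $t\geq1$, and satisfies $\int_{-\infty}^1u'^2dt=1$. Such a function exists, because under the first two conditions this integral takes all positive values. Put $\tau=dz/z-\partial u$, extended by zero outside $\bD$. Then $\int u'(1-u')\,dt=0$, which means that
\begin{equation}\label{eq:u}
\int_\bD\dbar u\wedge\tau=\int_\bD u\,\dbar\partial u=0 .
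\end{equation}
Replacing $|z|^{2\mu}$ by $e^{u\mu}$ gives a smooth metric on $E_\rho$, and hence a norm on the fiber of $\cL$. The corresponding connection $A_\rho\in\cA$ is flat outside $\bD$ and equals $\frac12\mu(\partial u-\dbar u)$ on $\bD$. It is unique up to gauge transformations which are trivial on $\bD$, and locally it can be chosen to depend smoothly on $\rho$.

Part (2) of the next proposition is a framed version of the known correspondence between connections on $\cL$ and connections on $E$; compare \cite{ZT}, \cite{BF}.

\begin{prop}\label{prop:U}
If $U$ is small enough, the following hold.
\begin{enumerate}
\item The map $\rho\mapsto(E_\rho,f_\rho)$ is a $K$-equivariant diffeomorphism of $U$ onto an open subset of $X$, and the metric on $\cL|_U$ has positive curvature.
\item For a local holomorphic section $\psi$ of $\cL^k$ on $U$, the covector $\nabla\psi$ given by the Chern connection is the meromorphic form $\cJ\psi+k\theta_\rho\psi$.
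\item For $v\in\cL_\rho$ and $\xi$ traceless Hermitian, $\frac d{dt}\big|_{t=0}\log|e^{t\xi}v|^2=2\tr(\xi\mu)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\rho\in R$, and let $\eta\in H^0(\End_0E\otimes K_\Sigma(p))$ have residue $b$. The form $\tilde\eta=\eta-b\tau$ is smooth. On $\bD$ it equals $\eta_0+b\,\partial u$, with $\eta_0$ holomorphic. The skew-Hermitian form $a=\tilde\eta-\tilde\eta^*$ is closed outside $\bD$, and on $\bD$
\[
a=\tfrac12(b+b^*)(\partial u-\dbar u)+d\xi,\qquad\xi=\int_0^z(\eta_0-\eta_0^*)+\tfrac12(b-b^*)u .
\]
Extend $\xi$ to $\Sigma$. Flat connections on $\Sigma-\bD$ are unobstructed, so $a-d_A\xi$ is the derivative of a path $A_{\rho(t)}$. Since $\xi(p)=0$, its image in $TX$ is the class of $-\tilde\eta^*$.

By \eqref{eq:u} and rotation invariance, $\int\tr(\tilde\eta^*\wedge b\tau)=0$. Hence
\[
\int\tr(\tilde\eta^*\wedge\eta)=\int\tr(\tilde\eta^*\wedge\tilde\eta),
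\]
which is nonzero if $\eta\neq0$. So the forms $a$ make up a complex subspace of $T\cA$ which maps isomorphically onto $TX$. As $U$ and $X$ have the same real dimension, the map $U\to X$ is a local diffeomorphism along $R$. It is injective on the compact set $R$, because holomorphic maps between flat unitary bundles are parallel. Therefore it is an open embedding near $R$.

Next we prove (2). View $\psi$ as a local section on $\cA$ which is invariant under the gauge transformations trivial at $p$. Then
\[
\cJ\psi+k\theta_\rho\psi=\mathsf J\psi+k\mu\tau\psi
\]
is a global meromorphic form with at most a simple pole at $p$. For a variation $\dot\rho$, the form $\alpha=\dot A^{0,1}$ equals $-\frac12\dot\mu\,\dbar u$ on $\bD$. By \eqref{eq:u} it pairs to zero with $\mu\tau$. So, for the unitary connection pulled back from $\cA$, the derivative $\nabla_{\dot\rho}\psi$ is the pairing of this meromorphic form with the class of $\alpha$ in $TX$. This pairing is complex linear, so the pulled back connection is the Chern connection. This proves (2).

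It also shows that the curvature form is the pull-back of $\omega$. For two forms $a,a'$ as above we have $d_Aa'=(b'+b'^*)\dbar\partial u$. The mean value property and \eqref{eq:u} give $\int\tr(\xi\,d_Aa')=0$, and so $\omega(a-d_A\xi,a'-d_A\xi')=\omega(a,a')$. Since $\omega$ is a K\"ahler form on $\cA$, the curvature is positive along $R$, and hence near $R$. This completes (1).

By the moment map formula underlying \eqref{eq:ward}, the residue of $\cJ\psi$ at $p$, paired with $\xi\in\mathfrak{sl}_n$, is the Lie derivative of $\psi$ along $\xi$. By (2), the covariant derivative along $\xi$ exceeds the Lie derivative by $k\tr(\xi\mu)\psi$. This gives (3).
\end{proof}

We now compactify. Let $\bP$ be the space of lines $[\phi]$ in $\End V$, with the Fubini--Study metric, and let $h\in\SL_n$ act by $\phi\mapsto\phi h^{-1}$. Call $(E,f,[\phi])\in X\times\bP$ \emph{stable} if $\phi f$ does not vanish on $E'_p$ for any nonzero subbundle $E'\subset E$ of slope $d/n$.

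One-parameter subgroups which have a limit in $X$ correspond to filtrations by such subbundles. So, by the Hilbert--Mumford criterion, this condition is both stability and semistability for $\cO(1)$ relative to $M$. The stable set therefore has a projective geometric quotient
\[
\varpi:Y\to M .
\]
This is the moduli space of framed bundles with small stability parameter \cite{HL}, \cite{BGM}.

Suppose an automorphism $h$ of $E$ satisfies $\phi fh=c\,\phi f$ at a stable point. The image of $h-c$ is zero or a subbundle of slope $d/n$ killed by $\phi f$, so $h=c$. Thus $\mathrm{PSL}_n$ acts freely, and $Y$ is smooth. Over $M^s$ the map $\varpi$ is a bundle with fiber $\bP$. The open set $\det\phi\neq0$ of $Y$ is $X$, which is unirational. So $Y$ is simply connected \cite{Se}.

Fix a large integer $N$ with $n\mid Nd$, and put $\delta=n/N$. The bundle $\cL^N\boxtimes\cO(n)$ descends to a line bundle $\Lambda$ on $Y$. We normalize $\tr\phi^*\phi=1$. By Proposition~\ref{prop:U}(3), the zero set of the moment map of this bundle on $U\times\bP$ is
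\begin{equation}\label{eq:zero}
\mu(\rho)=-\delta\bigl(\phi^*\phi-\tfrac1n\bigr).
\end{equation}
It is compact when $\delta$ is small. Let $S$ be its connected component containing $R\times\{[\Id]\}$.

\begin{prop}\label{prop:Y}
The points of $S$ are stable, and $S/K\to Y$ is a diffeomorphism. The induced metric on $\Lambda$ has positive curvature.
\end{prop}

\begin{proof}
Suppose $\phi f_\rho$ kills $E'_p$, where $E'\subset E_\rho$ has rank $n_1>0$. Then $\mu=\delta/n$ on $E'_p$, and the other eigenvalues of $\mu$ differ from this by at most $\delta<1$. So a local generator of $\det E'$ has squared norm comparable to $|z|^{2n_1\delta/n}$ in the flat metric. Curvature decreases in subbundles, and the Poincar\'e--Lelong formula gives $\deg E'\leq n_1(d-\delta)/n$. Hence the point is stable.

It follows that $K$ acts on $S$ freely modulo its center. K\"ahler reduction \cite{GS} shows that $S/K\to Y$ is a local diffeomorphism and that the reduced curvature form is positive. Since $S$ is compact and connected and $Y$ is simply connected, the map is a diffeomorphism.
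\end{proof}

The group $K$ also acts on $Y$ and $\Lambda$ by $\phi\mapsto h\phi$. We call this the \emph{residual action}. Its moment map is a multiple of $\phi\phi^*-1/n$. The zero set $Z$ of this moment map is $R\subset X\subset Y$, and the reduction $Z/K$ is $(M,N\omega)$. Along $Z$ the metric on $\cL$ is the usual one. We put $Z^s=Z\cap\varpi^{-1}(M^s)$.

\begin{lem}\label{lem:embed}
Let $\gamma$ range over words in $\gamma_1,\dots,\gamma_{2g}$. At each point of $S$ the columns of the matrices $\rho(\gamma)\phi^*$ span $V$. Finitely many entries of the matrices $\phi\rho(\gamma)\phi^*$ embed $Y$ in a Euclidean space.
\end{lem}

\begin{proof}
The orthogonal complement of the span is a $\rho$-invariant subspace of $\ker\phi$, say of dimension $n_1$. On it the holonomy around $p$ is $e^{-2\pi i\delta/n}$. This holonomy is also a product of commutators times an $n$-th root of unity. Taking determinants gives $n_1\delta\in\bZ$. We may assume $\delta<1/n$, and then $n_1=0$.

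Near a given point, choose $n$ of the columns which form a basis. Their Gram matrix consists of entries of the matrices $\phi\rho(\gamma)\phi^*$. So do their inner products with their images under the $\rho(\gamma_j)$, and with the columns of $\phi^*$. By the Gram--Schmidt process, these entries determine $(\rho,\phi)$ smoothly up to $\mathrm U(n)$. Hence the entries separate points and tangent vectors of $S/K$. By compactness finitely many suffice.
\end{proof}

\section{Toeplitz operators}\label{sec:toeplitz}

In this section $Y$ is any connected compact complex manifold of dimension $D$ with a positive line bundle $\Lambda$. For a holomorphic Hermitian bundle $\cF$, let $\Pi$ be the $L^2$ projection onto $H^0(Y,\Lambda^m\otimes\cF)$. For a smooth bundle map $f$ let $T_f=\Pi f$. A \emph{Toeplitz operator} is a sequence of maps between such spaces which has an expansion $T\sim\sum_{j\geq0}m^{-j}T_{f_j}$ in operator norm. Its \emph{symbol} is $\sym(T)=f_0$. We use the following standard facts \cite{BMS}, \cite[Chapters 4 and 7]{MM}, \cite{C1}, \cite{C3}.

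Toeplitz operators are closed under products and $L^2$ adjoints $T\mapsto T^*$, and the symbol respects these operations. We have $\|T\|\to\sup|\sym(T)|$. If the symbol is invertible, then $T^{-1}$ is Toeplitz. For functions, $m[T_f,T_{f'}]$ is Toeplitz with symbol $\sqrt{-1}\{f,f'\}$. When the data vary in a compact smooth family, the expansions are uniform and their coefficients are smooth. In particular, Cauchy's formula gives a holomorphic functional calculus.

The Schwartz kernel of a Toeplitz operator has the form
\begin{equation}\label{eq:kernel}
T(x,y)=(m/\pi)^D\,\mathsf E(x,y)^m\,t(x,y,m)+O(m^{-\infty}),\qquad t\sim\sum_jm^{-j}t_j ,
\end{equation}
with all derivatives. Here $\mathsf E$ and the $t_j$ are holomorphic on $Y\times\bar Y$ to infinite order along the diagonal, where $\mathsf E=1$ and $t_0=\sym(T)$. Writing $|x-y|$ for the distance, we have $|\mathsf E|\leq e^{-c|x-y|^2}$. We scale the K\"ahler metric so that $-\log|\mathsf E|^2=|x-y|^2+O(|x-y|^3)$, and integrate against its Riemannian volume. Holomorphic sections satisfy
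\begin{equation}\label{eq:cauchy}
\sup_{B(y,m^{-1/2})}\bigl(|s|^2+m^{-1}|\nabla s|^2\bigr)\leq Cm^D\int_{B(y,2m^{-1/2})}|s|^2 .
\end{equation}

\begin{lem}\label{lem:ode}
Let $\mathsf K(z)$ be a family of Toeplitz endomorphisms, holomorphic in $z$ near $0$, with uniform expansions and smooth coefficients. Suppose that $\mathsf R=\mathsf K(0)$ satisfies $\sup|\sym(\mathsf R)|<1/4$. Then, on a disc independent of $m$, the equation $z\partial_z\Psi=\mathsf K\Psi$ has a fundamental solution $H(z)z^{\mathsf R}$, where $H$ is holomorphic, $H(0)=1$, and $H(z)$ is Toeplitz uniformly in $z$. Its symbol is the corresponding solution for $\sym(\mathsf K)$.
\end{lem}

\begin{proof}
The equation for $H$ is $z\partial_zH-[\mathsf R,H]=(\mathsf K-\mathsf R)H$, or equivalently
\[
H(z)=1+\int_0^1t^{-\ad\mathsf R}\bigl((\mathsf K(tz)-\mathsf R)H(tz)\bigr)\frac{dt}t .
\]
For large $m$ we have $\|t^{-\ad\mathsf R}\|\leq t^{-1/2}$. So the integral operator is a contraction on a small disc, uniformly in $m$.

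Now insert a formal series $\sum m^{-j}T_{h_j}$ with $h_0(0)=1$ and $h_j(0)=0$ for $j>0$. At each point of $Y$, the coefficient $h_j$ must solve the symbol equation with a source. The source is built from the earlier coefficients and vanishes at $z=0$. The same contraction solves this equation, smoothly on $Y$. The sum of the first $l$ terms satisfies the operator equation up to $O(|z|m^{-l})$. By the integral equation it differs from $H$ by $O(m^{-l})$.
\end{proof}

The next theorem is the main analytic step. It is related to the uniqueness of Lagrangian quasimodes \cite{C2}. It assumes no bounds on the operators $\mathsf A_m$.

\begin{thm}\label{thm:rigid}
Let $\cF$ be a line bundle. Let $Q_1,\dots,Q_l$ be Toeplitz endomorphisms whose symbols $f_i$ are real and embed $Y$ in $\bR^l$. Suppose that positive definite operators $\mathsf A_m$ satisfy $\mathsf A_mQ_i=Q_i^*\mathsf A_m$ for all $i$ and all large $m$. Then, after multiplication by positive numbers, $(\mathsf A_m)$ is a Toeplitz operator with strictly positive symbol.
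\end{thm}

\begin{proof}
For an operator $B$ put $|B|=(\pi/m)^D\sup|B(x,y)|$, and call $b(y)=(\pi/m)^DB(y,y)$ its \emph{diagonal}. We have $|B|\leq C\|B\|\leq C'm^D|B|$. Set
\[
\cD_iB=m(Q_i^*B-BQ_i).
\]

\emph{Step 1.} Let $T$ be Toeplitz with symbol $f$. Let $g_{a\bar b}$ be the complex Hessian of a local potential of $\Lambda$, and put $v_f=g^{a\bar b}\partial_{\bar b}f\,\partial_a$. Taylor expansion in \eqref{eq:kernel} gives
\[
\nabla^x_{v_f}\mathsf E=\bigl(\dbar f(x)\cdot(\bar y-\bar x)+O(|x-y|^2)\bigr)\mathsf E .
\]
It also shows that $t_0$ equals $f(x)+\dbar f(x)\cdot(\bar y-\bar x)+O(|x-y|^2)$ times the leading amplitude of $\Pi$. So the kernel of $T-f\Pi-m^{-1}\nabla_{v_f}\Pi$ is bounded by $Cm^D(m^{-1}+|x-y|^2)e^{-cm|x-y|^2}+O(m^{-\infty})$. Integrating in $y$, we get
\[
\sup\bigl|Ts-fs-m^{-1}\nabla_{v_f}s\bigr|\leq Cm^{-1}\sup|s|
\]
for holomorphic $s$. Apply this with $T=Q_i^*$ in each variable of the kernel of $B$. With $v_i=v_{f_i}$, the result is
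\begin{equation}\label{eq:D}
(\cD_iB)(x,y)=\bigl(m(f_i(x)-f_i(y))+\nabla^x_{v_i}-\nabla^y_{\bar v_i}\bigr)B(x,y)+O(m^D|B|).
\end{equation}

\emph{Step 2.} Suppose that $|B_m|$ and all $|\cD_iB_m|$ are bounded along some sequence $m\to\infty$. For $x=y$, equation \eqref{eq:D} bounds $(v_i-\bar v_i)b_m$. Up to a constant factor, the $v_i-\bar v_i$ are the Hamiltonian vector fields of the $f_i$, and these span $TY$. So the diagonals $b_m$ are uniformly Lipschitz.

The kernel of $B_m$ is holomorphic on $Y\times\bar Y$, so its covariant derivative vanishes at a point $(x,y)$ where its norm is largest. Since the $f_i$ give an embedding, \eqref{eq:D} shows that $|x-y|\,|B_m|\leq C/m$ at that point. By \eqref{eq:cauchy},
\begin{equation}\label{eq:diag}
|B_m|\leq|b_m(y)|+Cm^{1/2}|x-y|\,|B_m|\leq\sup|b_m|+Cm^{-1/2}.
\end{equation}

Suppose also that the diagonals of $\cD_iB_m$ converge uniformly to smooth functions $g_i$. For a smooth function $\chi$,
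\[
\Tr\bigl((\cD_iB_m)T_\chi\bigr)=\Tr\bigl(B_m\cdot m(T_\chi Q_i^*-Q_iT_\chi)\bigr),
\]
and the last factor is Toeplitz. Multiply by $(\pi/m)^D$ and pass to the limit. We see that every uniform limit point $b$ of the $b_m$ is a weak solution of
\begin{equation}\label{eq:transport}
\sqrt{-1}\{f_i,b\}+\sym\bigl(m(Q_i^*-Q_i)\bigr)\,b=g_i .
\end{equation}
This system expresses $db$ as an affine function of $b$ with smooth coefficients. So $b$ is smooth. If all $g_i$ are zero, then $b$ vanishes everywhere or nowhere. Note that the left side of \eqref{eq:transport} is $\sym(\cD_iT_b)$.

\emph{Step 3.} Fix $y_0\in Y$. For all large $m$ and all $B$,
\begin{equation}\label{eq:gap}
|B|\leq C\Bigl(|b(y_0)|+\sum_i|\cD_iB|\Bigr).
\end{equation}
If not, there is a sequence with $|B_m|=1$, $b_m(y_0)\to0$ and $|\cD_iB_m|\to0$. A limit point $b$ solves the homogeneous system \eqref{eq:transport} and vanishes at $y_0$, so it is zero. This contradicts \eqref{eq:diag}.

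\emph{Step 4.} Consider the class of sequences $B$ for which every $\cD_iB$ is Toeplitz and $b_m(y_0)$ has an expansion in nonnegative powers of $1/m$. For such a sequence $|B|$ is bounded, by \eqref{eq:gap}. Step 2 gives a smooth limit point $b$ of the diagonals, with $\sym(\cD_iT_b)=\sym(\cD_iB)$ and $b(y_0)=\lim b_m(y_0)$. Then $m(B-T_b)$ lies in the same class. By induction $B\sim\sum m^{-j}T_{b_j}$ in the norm $|\cdot|$, and hence in operator norm.

Scale $\mathsf A_m$ so that its diagonal equals $1$ at $y_0$. It then lies in this class, with $\cD_i\mathsf A=0$. So it is Toeplitz. Its symbol is nonnegative, equals $1$ at $y_0$ and solves the homogeneous system, so it is strictly positive.
\end{proof}

\section{The asymptotics of parallel transport}\label{sec:transport}

We return to the space $Y$ of Section~\ref{sec:model}. Write $k=Nm+r$, with $r$ fixed and $m\to\infty$, and put $\ell=nm$.

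Let $\cP^\ell$ be the space of homogeneous polynomials of degree $\ell$ in $\phi$. By Cauchy's decomposition, $\cP^\ell=\bigoplus_{|\lambda|=\ell}V_\lambda\otimes V_\lambda^*$, where the residual action is on the second factor. The unstable bundles have codimension at least two in $\cB$. The unstable points of $X\times\bP$ have $E$ strictly semistable and $\det\phi=0$, so they too have codimension at least two. By Hartogs' theorem,
\[
\cH:=W(\cP^\ell)=H^0(Y,\Lambda^m\otimes\cL^r),\qquad
\cH_z:=W_z(\cP^{\ell-1})=H^0(Y,\Lambda^m\otimes\cF_z),
\]
where $\cF_z=\cL^r\otimes\cO(-1)\otimes\cE_z$. All these bundles get metrics from $S$. We regard symbols as equivariant functions of $(\rho,\phi)$.

We will use the following rule. Suppose an invariant operator on $U\times\bP$ has the form
\begin{equation}\label{eq:first}
t+m^{-1}\nabla_v ,
\end{equation}
where $t$ is a bundle map, $v$ is a $(1,0)$ vector field with values in bundle maps, and both have expansions in $1/m$. The moment map of $\Lambda$ vanishes on $S$, so the induced operator on $Y$ has the same form, with $t$ changed by $O(1/m)$. Integration by parts gives Tuynman's identity $\Pi\nabla_v\Pi=-T_{\operatorname{div}v}$. So the operator, followed by $\Pi$, is Toeplitz, and its symbol is the leading term of $t|_S$.

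\begin{prop}\label{prop:transport}
Parallel transport in $\cH_z$ along a path in $\Sigma^\circ$ is Toeplitz, locally uniformly in the end points. So is the map $P_z:\cH_p\to\cH_z$ which sends $\iota\Psi$ to the section \eqref{eq:sew}, for small $z>0$. At $(\rho,\phi)$ the symbols are, respectively, the parallel transport of the flat bundle $\rho$ and the map $V\to E_z$ given by its flat frame.
\end{prop}

\begin{proof}
Fix $z_0\in\Sigma^\circ\cup\{p\}$. Choose local holomorphic coordinates on $U$, and let $\eta_j$ be the meromorphic forms corresponding to their differentials. Choose a holomorphic frame $e_i$ of $\cE$ for $z$ near $z_0$. If $z_0=p$, let it agree with the framing at $p$.

Write $\Psi=\sum\psi_ie_i(z)$, where the $\psi_i$ are sections of $\cL^k$ with values in $\cP^{\ell-1}$. Then $\cJ\Psi=\sum(\cJ\psi_i)e_i+\psi_i\cJ e_i$. By Proposition~\ref{prop:U}(2), equation \eqref{eq:kzb} becomes
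\begin{equation}\label{eq:kzbX}
\partial_z\Psi=-k\hbar\,\theta_\rho(z)\Psi+\hbar\sum_j\eta_j(z)\nabla_j\Psi+\hbar\,b(z)\Psi .
\end{equation}
The matrix $b$ comes from $\cJ e_i$ and does not depend on $k$. After removing its polar part at $w=z$, the form $\cJ e_i$ is holomorphic in all variables except for a simple pole along $w=p$. So $b$, like $\theta_\rho$ and $\eta_j$, has at most a simple pole at $z=p$. By \eqref{eq:ward}, the residue of the right side of \eqref{eq:kzbX} at $p$ acts on $\cH_p$ as $\hbar\Omega$.

Using a partition of unity on $Y$, choose smooth isomorphisms $j_z:\cF_z\to\cF_{z_0}$ which are holomorphic in $z$, with $j_{z_0}=\Id$. Then $\Theta_z=\Pi j_z:\cH_z\to\cH_{z_0}$ is holomorphic in $z$ and Toeplitz with invertible symbol. If $\Psi$ is parallel, \eqref{eq:kzbX} expresses $\partial_z(j_z\Psi)$ as an operator of the form \eqref{eq:first} applied to $\Psi$. So $\Theta_z\Psi$ satisfies a linear equation in the fixed space $\cH_{z_0}$, whose coefficient is Toeplitz with symbol
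\[
(\partial_zj_z-j_z\theta_\rho)j_z^{-1}.
\]
The symbol equation is that of the flat sections of $\rho$, written in the gauge $j_z$.

If $z_0\neq p$, we apply Lemma~\ref{lem:ode} with $\mathsf R=0$. If $z_0=p$, we apply it with $\mathsf R=\hbar\Omega$, whose symbol $-\mu$ has norm at most $\delta<1/4$. The eigenvalues of $\hbar\Omega$ differ by less than $1$, so a parallel section of the form \eqref{eq:sew} is determined by its leading term. Hence $P_z=\Theta_z^{-1}H(z)z^{\hbar\Omega}$. Covering a path by finitely many discs completes the proof.
\end{proof}

We now fix the inner products. Multiply those of $W(V_\lambda)$ and $W_z(V_\lambda)$ by $e^{\beta(\lambda)}$, with $\beta$ from Proposition~\ref{prop:c}. For a polynomial representation $\mathsf V$ of degree $\ell$ with a $\mathrm U(n)$-invariant inner product, this defines an inner product $(\cdot,\cdot)$ on
\[
W(\mathsf V)=\bigoplus_\nu W(V_\nu)\otimes\Hom_{\GL_n}(V_\nu,\mathsf V),
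\]
where isometric intertwiners have norm one. We write $T^\dagger$ for adjoints with respect to these inner products. The functor $W$ takes adjoint intertwiners to adjoint operators.

Give $\cP^\ell$ the Fock inner product divided by $\ell!$, and similarly for $\cP^{\ell-1}$. We obtain $(\cdot,\cdot)$ on $\cH$ and on $\cH_p=W(\cP^{\ell-1}\otimes V)$. In the same way we obtain a parallel inner product on $\cH_z$, $z\in\Sigma^\circ$. By \eqref{eq:sew} and Proposition~\ref{prop:c}, its pull-back under $P_z$ is $(\mathsf C\,\cdot,\cdot)$, where $\mathsf C$ acts on the summand $V_{\lambda+e_i}\subset V_\lambda\otimes V$ by
\[
\exp\sum_{j\neq i}\varepsilon(x_i-x_j,\hbar).
\]

\begin{lem}\label{lem:C}
If $\delta$ is small, then $\mathsf C$ is Toeplitz with symbol $\Id$.
\end{lem}

\begin{proof}
The operator $\mathsf x=\hbar\Omega+\hbar(\ell-1)/n$ acts on the summand by $x_i$. It is Toeplitz, and its symbol is $\delta\phi^*\phi$ by \eqref{eq:zero}.

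Let $\chi(t)$ be the operator which acts by $\prod_j(t-x_j)$. By Harish-Chandra's isomorphism, the coefficient of $t^{n-l}$ is $\hbar^l$ times a central element of $U(\mathfrak{gl}_n)$ of degree at most $l$, acting through the residual action. For $\xi\in\mathfrak{gl}_n$, the residual action of $\hbar\xi$ has the form \eqref{eq:first}, with symbol $O(\delta)$. So $\chi(t)$ is Toeplitz with symbol $t^n+O(\delta)$. For small $\delta$, both $s-\mathsf x$ and $\chi(t)$ have invertible symbols on $|s|=|t|=1/4$. Integrating over these circles,
\[
\log\mathsf C=\frac1{(2\pi i)^2}\oint\!\oint\varepsilon(s-t,\hbar)\,(s-\mathsf x)^{-1}\chi'(t)\chi(t)^{-1}\,ds\,dt-\varepsilon(0,\hbar).
\]
This is Toeplitz, and its symbol is zero because $\varepsilon(\cdot,0)=0$.
\end{proof}

\begin{thm}\label{thm:upstairs}
After multiplying all the inner products by one positive number depending on $m$, the following hold.
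\begin{enumerate}
\item On $\cH$ we have $(\cdot,\cdot)=(\mathsf A\,\cdot,\cdot)_{L^2}$, where $\mathsf A$ is Toeplitz with strictly positive symbol $\mathsf G_0$.
\item The parallel inner product on $\cH_z$ is $(\mathsf A_z\,\cdot,\cdot)_{L^2}$, where $\mathsf A_z$ is Toeplitz, locally uniformly in $z\in\Sigma^\circ$. Its symbol equals $\mathsf G_0\Id$ along $Z$.
\end{enumerate}
Both operators commute with the residual action of $K$.
\end{thm}

\begin{proof}
Consider the Toeplitz operators $T$ between the spaces $\cH$ and $\cH_p$ for which $T^\dagger$ is Toeplitz and $\sym(T^\dagger)=\sym(T)^*$. This class is closed under products and under $\dagger$. We exhibit two kinds of members.

For a word $\gamma$, let $P_\gamma\in\End(\cH_p)$ be the monodromy along $\gamma$, conjugated by $P_z$. By Proposition~\ref{prop:transport} it is Toeplitz with symbol $\rho(\gamma)$. It preserves $(\mathsf C\,\cdot,\cdot)$, so $P_\gamma^\dagger=\mathsf CP_\gamma^{-1}\mathsf C^{-1}$. By Lemma~\ref{lem:C} it lies in the class.

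The $a$-th row of $\phi$ defines an intertwiner $\phi_a:\cP^{\ell-1}\otimes V\to\cP^\ell$. Its adjoint is $\partial_a=\ell^{-1}(\partial/\partial\phi_{ai})_i$. The induced maps $\phi_a:\cH_p\to\cH$ and $\partial_a=\phi_a^\dagger$ have the form \eqref{eq:first}. Their symbols are $\phi_a$ and $\phi_a^*$, since the Chern connection of $\cO(\ell)$ is $d-\ell\tr(\phi^*d\phi)$ at a unit vector $\phi$. So both maps lie in the class.

Hence the class contains the endomorphisms $T=\phi_aP_\gamma\partial_b$ of $\cH$, whose symbols are the entries of $\phi\rho(\gamma)\phi^*$. The operators $Q=T+T^\dagger$ and $Q=i(T-T^\dagger)$ are Toeplitz with real symbols. They satisfy $Q^\dagger=Q$, that is, $\mathsf AQ=Q^*\mathsf A$. By Lemma~\ref{lem:embed}, finitely many of their symbols embed $Y$. Theorem~\ref{thm:rigid} now gives (1).

Write $(\cdot,\cdot)=(\mathsf A'\cdot,\cdot)_{L^2}$ on $\cH_p$. For $T=P_\gamma\partial_b$ we have $\mathsf A'T=(T^\dagger)^*\mathsf A$. By Lemma~\ref{lem:embed}, there is a finite set of such $T$ for which $\sum TT^*$ has invertible symbol. Then
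\[
\mathsf A'=\Bigl(\sum(T^\dagger)^*\mathsf AT^*\Bigr)\Bigl(\sum TT^*\Bigr)^{-1}
\]
is Toeplitz with symbol $\mathsf G_0\Id$. Let $P$ be $P_z$ followed by parallel transport to a given point of $\Sigma^\circ$. At that point $\mathsf A_z=(P^{-1})^*\mathsf A'\mathsf CP^{-1}$. Along $Z$ the metric on $\cE$ is flat, so $\sym(P)$ is unitary there. This gives (2). The last assertion holds because all the inner products are $K$-invariant.
\end{proof}

\section{The asymptotic expansion of the Hermitian structure}\label{sec:expansion}

From now on $K$ acts by the residual action, and $\kappa=n^2-1$ is its dimension. The invariant elements of $\cH$ are the sections $\tilde s=s\,(\det\phi)^m$ with $s\in H^{(k)}$. We scale $\det\phi$ so that $|\tilde s|=|s|$ on $Z$. These sections make up the summand $\lambda=(m,\dots,m)$, for which $V_\lambda$ is trivial on $\SL_n$. So $(\tilde s,\tilde s)$ is a representative of $(s,s)^{(k)}$.

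We have
\begin{equation}\label{eq:norm}
|\tilde s|^2=\varrho^m\varrho_0\,\varpi^*|s|^2 .
\end{equation}
Here $\varrho$ is the squared norm of $\det\phi$ as a section of $\Lambda\otimes\varpi^*\cL^{-N}$, and $\varrho_0>0$ is the ratio of the two metrics on $\cL^r$. Both functions are continuous on $Y$, smooth over $M^s$ and equal to $1$ on $Z$.

\begin{lem}\label{lem:decay}
Let $y\in Z$, let $\xi$ be traceless Hermitian, and put $y_t=e^{t\xi}y$. The function $\varphi(t)=-\log\varrho(y_t)$ satisfies $\varphi(0)=\varphi'(0)=0$ and $\varphi''=4|\dot y_t|^2$. Moreover $\varphi(1)\geq c|y_1-y|^2$, with $c>0$ independent of $y$ and $\xi$.
\end{lem}

\begin{proof}
Along the $\SL_n$-orbit, $-\log\varrho$ is a $K$-invariant potential for $\Lambda$, and $\varphi'$ is a component of the moment map. This gives the first assertion.

Embed $Y$ equivariantly in a projective space with a $K$-invariant Fubini--Study metric. Let $\hat y$ be a unit vector over $y$, and add a scalar to $\xi$ so that $\langle\xi\hat y,\hat y\rangle=0$. The function $\varphi_1(t)=\log|e^{t\xi}\hat y|^2$ satisfies the same three identities for the Fubini--Study metric. Hence $\varphi\geq c\varphi_1$.

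By Jensen's inequality $\langle e^\xi\hat y,\hat y\rangle\geq1$. So the Fubini--Study distance $\alpha$ from $y$ to $y_1$ satisfies $\cos^2\alpha\geq e^{-\varphi_1(1)}$, and therefore $\alpha^2\leq\varphi_1(1)$. On the compact submanifold $Y$, the distance $\alpha$ is comparable to $|y_1-y|$.
\end{proof}

Part (1) of the next lemma is known \cite{MZ}. For scaling limits as in part (2), see also \cite{Gal}.

\begin{lem}\label{lem:average}\leavevmode
\begin{enumerate}
\item Let $\cF$ be a $K$-equivariant bundle on which the center acts trivially. Let $T$ be an invariant Toeplitz endomorphism of $H^0(Y,\Lambda^m\otimes\cF)$, and let $\Pi^K$ be the projection onto the invariants. There is a constant $c>0$ such that
\[
m^{\kappa/2-D}\,(T\Pi^K)(y,y)\to c\,\sym(T)(y)/\vol(Ky)
\]
in $C^1$ on compact subsets of $Z^s$.
\item For each $y\in Z$ there are sections $s_y\in H^{(k)}$ such that
\[
|\tilde s_y(x)|\leq Ce^{-cm\operatorname{dist}(x,Ky)^2}+O(m^{-\infty}),\qquad
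|\tilde s_y|^2\Bigl(\exp_y\frac{v+w}{\sqrt m}\Bigr)\to e^{-2|v|^2-|w|^2}.
\]
The limit is locally uniform in $v\in i\mathfrak k\cdot y$ and $w\in(\mathfrak{sl}_n\cdot y)^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel of $T\Pi^K$ is the average of \eqref{eq:kernel} over $K$ in one variable. In both cases the stabilizer of $y$ acts trivially on the fiber at $y$. In (2) this holds because $\cL^k$ comes from $M$ and $\det\phi\neq0$ at $y$. So the average is an integral over $Ky$, divided by $\vol(Ky)$.

The moment map vanishes on $Ky$. Hence this orbit is isotropic, and $K$ acts on $\Lambda$ by parallel transport along it. Take normal coordinates at $y$ and trivialize $\Lambda$ radially. For a point $\zeta$ and a point of the orbit with tangential coordinate $t$, the phase is
\[
\log\mathsf E=\langle\zeta,t\rangle-\tfrac12|\zeta|^2-\tfrac12|t|^2
\]
up to terms of third order. For $\zeta=0$, stationary phase with the parameter $y\in Z^s$ gives (1).

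For (2) take $T=\Pi$ and $\zeta=(v+w)/\sqrt m$, and rescale $t$ by $\sqrt m$. The Gaussian integral over $t$ has modulus proportional to $e^{-|v|^2-|w|^2/2}$. We let $\tilde s_y$ be the corresponding multiple of $\Pi^K(\cdot,y)$. The global bound follows from $|\mathsf E|\leq e^{-c|x-y|^2}$.
\end{proof}

\begin{prop}\label{prop:leading}
The function $\mathsf G_0(y)\vol(Ky)$ on $M^s=Z^s/K$ is a constant multiple of $e^F$.
\end{prop}

\begin{proof}
Put $B_0=1/(\mathsf G_0\vol(Ky))$. The summand $\lambda=(m,\dots,m,m-1)$ identifies $W_z(V^*)$ with $(\cH_z\otimes V^*)^K$. Let $\Psi_l$ be a local parallel orthonormal frame of $W_z(V^*)$. At an irreducible flat connection consider
\[
\mathsf B(z)=\sum_l\Psi_l\Psi_l^*\in\End(E_z\otimes E_p^*).
\]
This is single valued on $\Sigma^\circ$, because the monodromy is unitary. Up to a factor depending only on $m$, it is the value on the diagonal of the kernel of $\mathsf A_z^{-1}\Pi^K$. By Theorem~\ref{thm:upstairs} and Lemma~\ref{lem:average}, we can scale it so that $\mathsf B\to B_0\Id$. The convergence is in $C^1$ on compact subsets of $Z^s$, locally uniformly in $z$.

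Let $\mathsf g(w,z)\in\End_0E_w\otimes\End_0E_z$ be the Green function of the flat connection. It is symmetric under exchange of the two points and factors. We normalize it so that, in flat frames,
\[
\mathsf g=\Omega\log|w-z|^2+\mathsf g',
\]
with $\mathsf g'$ smooth. Write $\partial_w\mathsf g'|_{w=z}=\sum_ja_j\otimes b_j\,dz$. By \eqref{eq:ward}, the form
\[
\mathsf J\Psi-\partial_w\mathsf g(w,z)\Psi-\partial_w\mathsf g(w,p)\Psi
\]
is holomorphic. Its pairing with a harmonic $(0,1)$-form $\alpha$ is $\nabla_\alpha\Psi$, since the two subtracted terms pair to zero with $\alpha$.

Insert this in \eqref{eq:kzb}, multiply by $\Psi_l^*$ and sum over $l$. The $\Psi_l$ are holomorphic in all variables, and harmonic forms are tangent to the space of flat connections. We may therefore pass to the limit:
\[
\hbar^{-1}\partial\mathsf B\to B_0\Bigl(\eta+\sum_ja_jb_j\,dz+\partial_z\mathsf g(z,p)\Bigr).
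\]
Here $\eta$ is the holomorphic form with $\frac1{2\pi i}\int\tr(\alpha\wedge\eta)=\partial_\alpha\log B_0$ for all harmonic $\alpha$.

Take the partial trace over $E_p^*$, which kills the last term, and then the traceless part on $E_z$. We obtain the form $\zeta=\eta+(\sum a_jb_j)_0\,dz$. It does not depend on the coordinate and is smooth on all of $\Sigma$. Since $\mathsf B$ is Hermitian, $\zeta+\zeta^*$ is a locally uniform limit of exact forms on $\Sigma^\circ$. So it is closed and its cohomology class on $\Sigma^\circ$ vanishes. As $\pi_1(\Sigma^\circ)$ surjects onto $\pi_1(\Sigma)$, it is exact on $\Sigma$. Hence $\int\tr(\alpha\wedge\zeta)=0$ for all harmonic $\alpha$.

By the symmetry of $\mathsf g'$, the form $\sum(a_jb_j+b_ja_j)_0\,dz$ is $\partial$ of a global section of $\End_0E$, namely the traceless part of the product of the two factors of $\mathsf g'(z,z)$. It therefore pairs to zero with $\alpha$, and we are left with
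\begin{equation}\label{eq:B0}
\partial_\alpha\log B_0=-\frac1{4\pi i}\int_\Sigma\tr\Bigl(\alpha\wedge\sum_j[a_j,b_j]\,dz\Bigr).
\end{equation}

We compare this with the variation of the determinant, computed as in \cite{Q}, \cite{ZT}:
\[
\partial_\alpha\log\det\Delta=\lim_{t\to0}\Tr\bigl(e^{-t\Delta}\Delta^{-1}\dbar^*\ad\alpha\bigr).
\]
The operator $\Delta^{-1}\dbar^*$ sends a $(0,1)$-form $\alpha'$ to $-\frac1{2\pi i}\int_w\tr(\alpha'\wedge\partial_w\mathsf g)$, with the trace on the first factor. In flat frames the heat kernel is scalar up to $O(t^\infty)$. The endomorphism $\xi\mapsto\tr([\alpha,\xi]a)\,b$ of $\mathfrak{sl}_n$ has trace $-\tr(\alpha[a,b])$. So the singular part of $\mathsf g$ contributes nothing, and
\[
\partial_\alpha\log\det\Delta=\frac1{2\pi i}\int_\Sigma\tr\Bigl(\alpha\wedge\sum_j[a_j,b_j]\,dz\Bigr).
\]
With \eqref{eq:B0} this gives $\partial(\log B_0+F)=0$. The function $\log B_0+F$ is real and $M^s$ is connected, so it is constant.
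\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:upstairs} and Borel's lemma, $\mathsf A=T_{\mathsf G}+O(m^{-\infty})$ for positive invariant functions $\mathsf G\sim\sum m^{-j}\mathsf G_j$ on $Y$. The map $Z^s\to M^s$ is a Riemannian submersion. So the Riemannian measure $d\!\vol_Z$ of $Z^s$ pushes forward to a constant multiple of $\vol(Ky)\,dv$. By Proposition~\ref{prop:leading}, we may rescale $\mathsf A$ by a constant so that
\begin{equation}\label{eq:push}
\varpi_*(\mathsf G_0\,d\!\vol_Z)=e^F\,dv .
\end{equation}

Fix $x_0\in M^s$. Define $G^{(k)}$ on $M^s$, and the representative, by
\[
G^{(k)}dv=c_k\,\varpi_*(\varrho^m\varrho_0\,\mathsf G\,d\!\vol_Y),\qquad(s,s)^{(k)}=c_k(\tilde s,\tilde s),
\]
where $c_k$ is chosen so that $G^{(k)}(x_0)=e^{F(x_0)}$. Since $\mathsf G$ is bounded below, \eqref{eq:norm} gives part (1).

For part (2) we integrate along the fibers, as in Hall and Kirwin \cite{HK}. Over $M^s$ the map $\varpi$ is a smooth bundle with compact fibers. In each fiber, the set $\varrho>0$ consists of the points $e^\xi y$ with $y\in Z$. By Lemma~\ref{lem:decay}, $\varrho$ attains its maximum exactly on $Z$, and $-\log\varrho=2|v|^2+O(|v|^3)$ in the normal directions. Laplace's method gives an expansion of
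\[
(2m/\pi)^{\kappa/2}\,\varpi_*(\varrho^m\varrho_0\,\mathsf G\,d\!\vol_Y)
\]
in powers of $1/m$, with all derivatives on compact sets. Its leading term is \eqref{eq:push}. This proves (2) along the progression $k\equiv r$ mod $N$. It also shows that, uniformly in $s$,
\begin{equation}\label{eq:two}
(s,s)^{(k)}=\bigl(1+O(1/m)\bigr)\Bigl(\frac{2m}\pi\Bigr)^{\kappa/2}\int_Y|\tilde s|^2\mathsf G_0,\qquad
\int_{M^s}|s|^2e^Fdv=\int_{Z^s}|\tilde s|^2\mathsf G_0 .
\end{equation}

It remains to show that the $a_j$ do not depend on $r$. Let $n'=n/\gcd(n,d)$, so that the levels are the multiples of $n'$. Repeat the construction with $N+n'$ in place of $N$, and call the resulting weights $G'^{(k)}$. Every progression of levels mod $N$ meets every progression of levels mod $N+n'$ in an infinite set. So it suffices to show that the two expansions agree on such a set.

Suppose that $G'^{(k)}/G^{(k)}=1+k^{-j}b+O(k^{-j-1})$ on compact sets. Then $b(x_0)=0$. By part (1), the quotient $\int|s|^2G'^{(k)}dv/\int|s|^2G^{(k)}dv$ is independent of $s$ up to a factor $1+O(k^{-\infty})$. Both weights have total mass $O(k^{\kappa/2})$, because $\varrho\leq1$. So for the section $s_y$ of Lemma~\ref{lem:average}, with $y\in Z^s$, the quotient equals $1+k^{-j}(b(y)+o(1))$. Hence $b$ is constant, and therefore zero. By induction on $j$ the expansions agree.
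\end{proof}

\section{Comparison with the $L^2$ Hermitian structures}\label{sec:comparison}

By \eqref{eq:two}, we have to compare integrals over $Y$ with integrals over the singular set $Z$. Put $e=\dim_\bR Z^s=2D-\kappa$.

\begin{lem}\label{lem:regular}
There is a constant $C$ such that $C^{-1}t^e\leq\vol(Z^s\cap B(y,t))\leq Ct^e$ for all $y\in Z$ and $0<t\leq1$.
\end{lem}

\begin{proof}
Consider any Hamiltonian action of a compact group for which the points with finite stabilizer are dense in the zero set of the moment map. We show that bounds of this type hold for small balls near each point $y$ of the zero set. We use induction on the dimension of the identity component $H$ of the stabilizer of $y$. If $H$ is trivial, the zero set is a manifold near $y$ and there is nothing to prove.

Otherwise we use the local normal form \cite[\S2]{SL}. A local diffeomorphism of the ambient manifold carries the zero set to $\bR^j\times\mathcal C$. Here $\mathcal C$ is the zero set of the quadratic moment map of a unitary representation of $H$ without nonzero fixed vectors. The points with finite stabilizer are dense in $\mathcal C$, and in particular $\mathcal C\neq\{0\}$. It suffices to prove the bounds for the cone $\mathcal C$.

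Nonzero vectors have stabilizers of smaller dimension. By induction, compactness of the unit sphere and homogeneity, there is $t_0\in(0,1)$ such that the bounds hold for $B(w,t)$ whenever $w\in\mathcal C$ and $t\leq t_0|w|$. Summing over dyadic shells shows that $\mathcal C\cap B(0,1)$ has finite positive volume. By homogeneity the bounds hold for all balls centered at $0$.

Finally let $t>t_0|w|$. Then $B(w,t)$ is contained in $B(0,(1+t_0^{-1})t)$. It contains $B(0,t/2)$ if $t\geq2|w|$, and $B(w,t_0t/2)$ otherwise. This gives the bounds in the remaining range. The lemma follows since $Z$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
The function $\mathsf G_0$ is continuous and positive on $Y$. By \eqref{eq:two}, we must show that $\int_Y|\tilde s|^2$ and $m^{-\kappa/2}\int_{Z^s}|\tilde s|^2$ are uniformly comparable.

Integrate \eqref{eq:cauchy} over $y\in Z^s$ and use the upper bound of Lemma~\ref{lem:regular}. This gives
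\[
\int_{Z^s}|\tilde s|^2\leq Cm^{D-e/2}\int_Y|\tilde s|^2=Cm^{\kappa/2}\int_Y|\tilde s|^2 .
\]

For the converse, let $0<t<1$ and $y\in Z$. Compare $|\tilde s(y)|$ with the values of $|\tilde s|$ on $Z^s\cap B(y,tm^{-1/2})$, using the gradient bound in \eqref{eq:cauchy}. With the lower bound of Lemma~\ref{lem:regular} we get
\[
|\tilde s(y)|^2\leq Ct^{-e}m^{e/2}\int_{Z^s\cap B(y,m^{-1/2})}|\tilde s|^2+Ct^2m^D\int_{B(y,2m^{-1/2})}|\tilde s|^2 .
\]
Almost every $x\in Y$ has the form $e^\xi y$ with $y\in Z^s$. For such a point, \eqref{eq:norm} and Lemma~\ref{lem:decay} give
\[
|\tilde s(x)|^2\leq Ce^{-cm|x-y|^2}|\tilde s(y)|^2 .
\]
For $y'\in B(y,2m^{-1/2})$ we have $e^{-cm|x-y|^2}\leq Ce^{-cm|x-y'|^2/2}$. Combining these inequalities,
\[
|\tilde s(x)|^2\leq Ct^{-e}m^{e/2}\int_{Z^s}e^{-cm|x-y'|^2/2}|\tilde s(y')|^2+Ct^2m^D\int_Ye^{-cm|x-y'|^2/2}|\tilde s(y')|^2 .
\]
Integration over $x$ yields
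\[
\int_Y|\tilde s|^2\leq Ct^{-e}m^{-\kappa/2}\int_{Z^s}|\tilde s|^2+Ct^2\int_Y|\tilde s|^2 ,
\]
with $C$ independent of $t$, $m$ and $s$. Choosing $t$ with $Ct^2\leq1/2$ completes the proof.
\end{proof}

Norms of invariant sections on singular quotients have been studied by Li \cite{Li} and by Galasso \cite{Gal}. The latter discusses the failure of asymptotic unitarity near singular strata. The last computation below is an explicit instance of this phenomenon.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Testing on operators of rank one shows that (b) holds if and only if the ratio of the largest to the smallest value of $(s,s)^{(k)}/\int|s|^2dv$ is bounded in $k$. If (a) holds, then $M^s$ is compact, and Theorem~\ref{thm:main} gives (b) and (c) with $G=e^F$.

Suppose that (a) fails. For $y\in Z^s$, Theorem~\ref{thm:main} and Lemma~\ref{lem:average} give
\[
(s_y,s_y)^{(k)}\Big/\int_{M^s}|s_y|^2dv\to e^{F(y)} .
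\]
By Proposition~\ref{prop:leading}, $e^{F(y)}$ is comparable to $\vol(Ky)$. This volume tends to zero as $y$ approaches a reducible connection. So (b) fails.

If (c) held, the same sections would show that $c_k$ converges and that $G$ is a multiple of $e^F$. So we may assume that $c_k=1$ and $G=e^F$. Choose $y\in Z$ corresponding to $E=E_1\oplus E_2$, where $E_1$ and $E_2$ are non-isomorphic stable bundles of slope $d/n$ and ranks $n_1$ and $n_2$. The orbit $Ky$ has dimension $\kappa-1$, and
\[
(\mathfrak{sl}_n\cdot y)^\perp\cong H^1(\End_0E)=\mathsf W_0\oplus\bC^a\oplus\bC^a,\qquad a=n_1n_2(g-1).
\]
The circle in the stabilizer acts trivially on $\mathsf W_0$ and with opposite weights on the last two summands. By the local normal form, $Z$ is modeled transversally to $Ky$ on $\mathsf W_0\times\mathcal C$, where $\mathcal C=\{|w_+|=|w_-|\}\subset\bC^a\oplus\bC^a$.

Rescale the directions normal to $Ky$ by $\sqrt m$ in both integrals of \eqref{eq:two}. Lemma~\ref{lem:average}(2) and dominated convergence apply. The integral over $i\mathfrak k\cdot y$ contributes $(\pi/2)^{(\kappa-1)/2}$, and the integrals over $Ky$ and $\mathsf W_0$ cancel. Hence
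\[
\lim_{m\to\infty}\frac{(s_y,s_y)^{(k)}}{\int|s_y|^2e^Fdv}
=\sqrt{\frac2\pi}\;\frac{\int_{\bC^{2a}}e^{-|w|^2}}{\int_{\mathcal C}e^{-|w|^2}} .
\]
The integral over $\bC^{2a}$ is $\pi^{2a}$, and
\[
\int_{\mathcal C}e^{-|w|^2}=\sqrt2\,\Bigl(\frac{2\pi^a}{\Gamma(a)}\Bigr)^2\int_0^\infty t^{4a-2}e^{-2t^2}dt
=\frac{2^{2-2a}\pi^{2a}\,\Gamma(2a-\frac12)}{\Gamma(a)^2}.
\]
By the duplication formula the limit equals
\[
\frac{\Gamma(a)^2}{\Gamma(a-\frac14)\,\Gamma(a+\frac14)} .
\]
This is less than $1$, since $\log\Gamma$ is strictly convex. So (c) fails.
\end{proof}

\end{document}
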